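\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[makeroom]{cancel}
\usepackage[shortlabels]{enumitem}

\newcommand\beq{\approx}
\newcommand\bne{\not\approx}
\newcommand\bdoteq{\mathrel{\dot\approx}}
\newcommand\clos[2]{{#1}\cdot{#2}}
\newcommand\sel[1]{\underline{#1}}
\newcommand\proofcase[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator\GClos{GClos}
\DeclareMathOperator\mgu{mgu}
\DeclareMathOperator\vars{vars}

\begin{document}

\title{Rank redundancy and unrestricted simplification\\
in the superposition calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Rank redundancy and unrestricted simplification}
\institute{}
\maketitle

\begin{abstract}
Which simplifications a superposition prover may use depends on the
ordering that defines redundancy. Duarte and Korovin proved completeness
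for particular orderings on ground closures. We prove it for every
well-founded ranking of ground closures that is monotone in the
substitution, with no condition on how different clauses compare. We also
show when a clause may be deleted using closures of equal rank.

Two applications follow. Under Knuth-Bendix orderings with positive
weights, a prover which interreduces its demodulators needs neither an
encompassment test nor a clause comparison in demodulation. If negative
literals are always selected, destructive equality resolution can be
combined with subsumption and demodulation, and in the calculus with
merging paramodulation it needs no restriction. Counterexamples show that
neither hypothesis can be dropped. The second of them answers a question
of Waldmann.
\end{abstract}

\section{Introduction}\label{sec:intro}

Superposition provers depend on deleting and simplifying clauses, and on a
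redundancy criterion to guarantee that no refutation is lost by doing so.
The standard criterion of Bachmair and Ganzinger~\cite{BG94} allows a
clause to be removed when its ground instances follow from smaller ones.
Duarte and Korovin~\cite{DK21} replaced the ordering on ground instances by
an ordering on ground closures, proved that superposition remains
complete, and so justified AC joinability and encompassment demodulation.
With a second ordering they later covered general ground joinability and
connectedness~\cite{DK22}. Other refinements keep the standard ordering,
but break ties between identical ground instances~\cite{WTRB22} or discard
instances individually~\cite{HKV25}.

Two natural simplifications lie outside these criteria. The first is
demodulation with no condition other than that the rewrite step decreases.
Rewriting the larger side of a unit equation at the top has so far needed
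a further test. In completion of unit equations this test can be omitted
in finite runs, but not in arbitrary infinite ones~\cite{ST13,HMSW19}.

The second is destructive equality resolution (DER), which replaces
$x\bne t\vee C$ by $C\{x\mapsto t\}$. Waldmann~\cite{Wal24} showed that DER
is incompatible with the full standard criterion, using a deletion that no
realistic prover would find. He asked whether DER still destroys
completeness when the other simplifications are the usual ones, such as
tautology deletion, demodulation and subsumption. His positive results
concern restricted variants of the calculus. They use orderings in which a
proper instance of a clause is smaller than the clause, which is the
opposite of what subsumption needs.

In this paper we separate the ordering that defines redundancy from the
ordering that restricts inferences, and use this freedom to treat both
simplifications. Our results are the following.
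\begin{enumerate}
\item Superposition is complete for the redundancy criterion of
  \emph{every} monotone rank on ground closures (Theorem~\ref{th:main}).
  The main theorem of~\cite{DK21} is the case of one particular rank.
  Monotonicity cannot be omitted.
\item Completeness extends to derivations which delete clauses using
  closures of equal rank, provided that the clauses so used eventually
  settle (Theorem~\ref{th:dyn}).
\item Unrestricted demodulation by interreduced demodulators is complete
  if every ground term has finitely many smaller ones
  (Theorem~\ref{th:demod}). It is incomplete for the lexicographic path
  ordering (Theorem~\ref{th:lpo}).
\item If negative literals are always selected, DER is complete together
  with the usual simplifications. It is unrestricted with merging
  paramodulation and on Horn clauses; otherwise it must leave a negative
  literal (Theorem~\ref{th:der}). Without selection the combination fails
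  on three Horn clauses, which answers Waldmann's question
  (Theorem~\ref{th:derneg}).
\end{enumerate}

Section~\ref{sec:prelim} fixes notation and introduces ranks.
Section~\ref{sec:model} contains the two general completeness theorems,
which Section~\ref{sec:red} applies to concrete simplifications.
Section~\ref{sec:counter} gives the counterexamples, and
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the standard notions of term rewriting~\cite{BN98}. The signature is
finite, contains a constant, and has equality as its only predicate.
Literals $s\beq t$ and $s\bne t$ are unordered, and $s\bdoteq t$ stands for
either. Clauses are finite multisets of literals, identified up to
renaming. The empty clause is $\bot$. A \emph{unit equation} is a clause
consisting of one positive literal. Most general unifiers are idempotent
and introduce no new variables.

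Throughout, $\succ$ is a reduction ordering which is total on ground terms,
so a ground term is greater than its proper subterms. Literals $s\beq t$
and $s\bne t$ are compared as the multisets $\{s,t\}$ and $\{s,s,t,t\}$,
and clauses as multisets of literals. We say that $\succ$ has
\emph{type~$\omega$} if every ground term has only finitely many smaller
ground terms. Every Knuth-Bendix ordering (KBO) with positive weights has
type~$\omega$. A lexicographic path ordering (LPO) in general does not.

For a term or clause $e$, let $\gamma(e)$ be the number of its
generalisations up to renaming. This number is finite, and
$\gamma(e)\le\gamma(e\sigma)$, with equality only if $e\sigma$ is a variant
of $e$.

A \emph{ground closure}, or just closure, is a pair $\clos C\theta$ in which
$\theta$ maps the variables of the clause $C$ to ground terms. The values
of $\theta$ on other variables are ignored. Its logical meaning is that of
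$C\theta$. The set of closures of clauses in $N$ is $\GClos(N)$. By
Herbrand's theorem, it is satisfiable iff $N$ is. A convergent ground
rewrite system is read as the interpretation in which two ground terms are
equal iff they have the same normal form.

\subsection*{Ranks on closures}

\begin{definition}
A \emph{rank} is a map $\rho$ from closures to a well-ordered set. It is
\emph{monotone} if $\rho(\clos C{\theta'})\le\rho(\clos C\theta)$ whenever
$x\theta'\preceq x\theta$ for all variables $x$ of $C$.
\end{definition}

Monotonicity relates only closures of the same clause. A rank may compare
different clauses by size, by age, or against the term ordering, and it may
give the same value to infinitely many closures. Tuples are always compared
lexicographically.

\section{Model construction}\label{sec:model}

A selection function chooses in each clause a set of literals which
contains a negative literal or contains all maximal literals. It is
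\emph{eager} if it chooses a negative literal whenever there is one. The
calculus has the following rules, where underlined literals must be
selected and premises share no variables.\footnote{In~\cite{DK21} equality
factoring is displayed with both literals selected and with
$t\sigma\not\preceq t'\sigma$. The conditions given here are the ones that
the completeness proof of that paper uses.}
\begin{align*}
&\text{Superposition} &&
 \frac{\sel{l\beq r}\vee D' \qquad \sel{s[u]\bdoteq t}\vee C'}
      {(s[r]\bdoteq t\vee C'\vee D')\sigma}
 && \sigma=\mgu(l,u),\\[1ex]
&\text{Eq.\ Resolution} &&
 \frac{\sel{s\bne t}\vee C'}{C'\sigma}
 && \sigma=\mgu(s,t),\\[1ex]
&\text{Eq.\ Factoring} &&
 \frac{\sel{s\beq t}\vee s'\beq t'\vee C'}
      {(s\beq t\vee t\bne t'\vee C')\sigma}
 && \sigma=\mgu(s,s'),\ t\sigma\not\prec t'\sigma.
\end{align*}
The \emph{merging variant} of the calculus~\cite{BG94} has two other rules
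in place of equality factoring.
\begin{align*}
&\text{Factoring} &&
 \frac{\sel{s\beq t}\vee s'\beq t'\vee C'}{(s\beq t\vee C')\sigma}
 && \sigma=\mgu((s,t),(s',t')),\\[1ex]
&\text{Merging} &&
 \frac{\sel{l\beq r}\vee D' \quad\ \sel{s\beq t[u]}\vee s'\beq t'\vee C'}
      {(s\beq t[r]\vee s'\beq t'\vee C'\vee D')\sigma}
 && \sigma=\mgu((l,s),(u,s')).
\end{align*}
In the binary rules $u$ is not a variable and $l\sigma\not\preceq r\sigma$.
In all rules except equality resolution $s\sigma\not\preceq t\sigma$. Our
results hold for both variants unless we say otherwise.

The last premise $C$ is the \emph{main premise}, and its underlined literal
$L$ is the \emph{main literal}. The other premise $D$, if there is one, is
the \emph{side premise}. A \emph{top overlap} is a superposition in which
$L$ is positive and $u=s$.

\subsubsection{Rank redundancy.}

Fix a rank $\rho$. An \emph{instance} of an inference with conclusion $E$ is
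given by a substitution $\theta$ which grounds the premises and satisfies
$\sigma\theta=\theta$. Its premises are $\clos D\theta$ and $\clos C\theta$,
and its conclusion is $\clos E\theta$. It is \emph{critical} if the
following hold.
\begin{enumerate}[(C1),leftmargin=*]
\item Either $L$ is negative, or $L\theta$ is maximal in $C\theta$ and no
  negative literal of $C$ is selected. Except in equality resolution,
  $s\theta\succ t\theta$.
\item If there is a side premise, then none of its negative literals is
  selected, $(l\beq r)\theta$ is strictly maximal in $D\theta$, and
  $l\theta\succ r\theta$.
\item In a top overlap, $\rho(\clos D\theta)\le\rho(\clos C\theta)$.
\end{enumerate}

\begin{definition}
A closure is \emph{$\rho$-redundant} in $N$ if it follows from closures of
lower rank in $\GClos(N)$. A critical instance is \emph{$\rho$-redundant} in
$N$ if its conclusion follows from its side premise, if any, and closures
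in $\GClos(N)$ of lower rank than its main premise. The set $N$ is
\emph{$\rho$-saturated} if every critical instance whose premises are in
$\GClos(N)$ and are not $\rho$-redundant in $N$ is $\rho$-redundant in $N$.
\end{definition}

\begin{example}
Let $a\succ b\succ c$ and $N=\{a\beq b,\ b\beq c\}$. The clause $a\beq c$
rewrites to a tautology. It is neither redundant in the standard sense nor
closure redundant, since $a\beq b$ is greater than $a\beq c$. Monotonicity
says nothing about ground clauses, so we may rank $a\beq c$ above both
clauses of $N$, and it is then $\rho$-redundant.
\end{example}

\begin{theorem}\label{th:main}
Let $\rho$ be any monotone rank. Every $\rho$-saturated set of clauses which
does not contain $\bot$ is satisfiable.
\end{theorem}

We follow the minimal counterexample method of~\cite{BG94,BG01}. As
in~\cite{HKV25}, the model is built by recursion on terms, which leaves a
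choice of the clause that produces each rule. We let the rank make this
choice, and this is why it need not agree with the clause ordering.

\begin{proof}
Let $N$ be $\rho$-saturated with $\bot\notin N$. For each ground term $w$ we
define a set $\epsilon_w$ of at most one rule, by recursion on $\succ$. Put
$R_w=\bigcup_{v\prec w}\epsilon_v$. A closure $\clos D\theta\in\GClos(N)$
with $D=l\beq r\vee D'$ is a \emph{candidate} for $w$ if
\begin{enumerate}[a.]
\item it is not $\rho$-redundant in $N$, and no negative literal of $D$ is
  selected,
\item $l\theta=w\succ r\theta$, and $(l\beq r)\theta$ is strictly maximal in
  $D\theta$,
\item $w$ is irreducible by $R_w$,
\item $D'\theta$ is false in $R_w\cup\{w\to r\theta\}$.
\end{enumerate}
If there are candidates, choose one of least rank, call it
\emph{productive}, and put $\epsilon_w=\{w\to r\theta\}$. Otherwise put
$\epsilon_w=\emptyset$. Let $R=\bigcup_w\epsilon_w$. In a candidate the
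literal $l\beq r$ is maximal in $D$ by~(b), and so it is selected by~(a).

All rules decrease in $\succ$. No left-hand side is reducible by another
rule, by~(c) and the subterm property. Hence $R$, each $R_w$, and the
systems in~(d) are convergent. A rule whose left-hand side is greater than
$v$ applies neither to $v$ nor to its reducts. Therefore terms $v\prec w$
have the same normal form in $R_w$ as in $R$, and terms $v\preceq w$ have
the same normal form in $R_w\cup\epsilon_w$ as in $R$. In particular, a
productive closure is true in $R$ and its part $D'\theta$ is false in $R$.

From now on truth refers to $R$. Suppose that some closure of $N$ is false.
Among the false closures of least rank, choose $\clos C\theta$ with
$C\theta$ least in $\succ$. We make three observations.
\begin{enumerate}[(O1),leftmargin=*]
\item $\clos C\theta$ is not $\rho$-redundant, because all closures of $N$
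  of lower rank are true.
\item $x\theta$ is irreducible for every variable $x$ of $C$. Otherwise,
  normalising it would give a false closure $\clos C{\theta'}$ with
  $C\theta'\prec C\theta$ and, by monotonicity, no greater rank. So every
  redex in $C\theta$ is at a non-variable position of $C$.
\item No critical instance has main premise $\clos C\theta$, a productive
  side premise or none, and a false conclusion. Indeed, its premises would
  not be $\rho$-redundant, by~(O1) and~(a). By saturation its conclusion
  would then follow from the side premise and closures of lower rank than
  $\clos C\theta$, all of which are true.
\end{enumerate}
We contradict (O3) in every case. Productive closures are renamed apart
from $C$, so that $\theta$ serves for both premises. They satisfy~(C2). The
ordering conditions on $\sigma$ follow from those on $\theta$, as $\succ$ is
stable under substitutions.

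\proofcase{Case 1.} \emph{A negative literal $s\bne t$ is selected in $C$.}
It is false, so $s\theta$ and $t\theta$ have the same normal form. If
$s\theta=t\theta$, equality resolution has a critical instance whose
conclusion is part of $C\theta$, and so is false. Otherwise we may assume
$s\theta\succ t\theta$, and then $s\theta$ is reducible by a rule
$l\theta\to r\theta$ of $R$. By~(O2), superposition from the closure which
produced this rule has a critical instance. Its conclusion is false, since
$D'\theta$ is false and the rewrite step preserves normal forms.

\proofcase{Case 2.} \emph{No negative literal is selected in $C$.}
As $C\ne\bot$, it has a literal $L$ with $L\theta$ maximal in $C\theta$.
Then $L$ is maximal in $C$, hence selected, hence positive. Write
$C=s\beq t\vee C_0$ with $L=s\beq t$. Since $L\theta$ is false we may assume
$s\theta\succ t\theta$. Put $w=s\theta$. By maximality, each literal of
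$C_0\theta$ either has both sides smaller than $w$, or is of the form
$w\beq v$ with $v\preceq t\theta$.

\proofcase{Subcase 2.1.} \emph{$C_0$ has a literal $s'\beq t'$ such that
$s'\theta=w$ and $t'\theta$ has the same normal form as $t\theta$.}
Equality factoring has a critical instance. Its conclusion is false,
because $t\theta\bne t'\theta$ is false. In the merging variant we use
factoring if $t\theta=t'\theta$. Otherwise $t\theta\succ t'\theta$, so
$t\theta$ is reducible, and by~(O2) merging has a critical instance with a
productive side premise. Its conclusion is false as in Case~1.

\proofcase{Subcase 2.2.} \emph{$w$ is reducible by $R_w$.}
The redex is a proper subterm of $w$. By~(O2) there is a superposition at
its position from a productive closure. This is not a top overlap, so the
instance is critical. Its conclusion is false as in Case~1.

\proofcase{Subcase 2.3.} \emph{Neither of these holds.}
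We claim that $\clos C\theta$ is a candidate for $w$. Conditions (a) and~(c)
are immediate. Condition~(b) holds because a second copy of $L\theta$ would
fall under Subcase~2.1. For~(d), consider $R_w\cup\{w\to t\theta\}$.
Literals with both sides smaller than $w$ have the same truth value there
as in $R$. A literal $w\beq v$ of $C_0\theta$ is true there only if $v$ and
$t\theta$ have the same normal form in $R_w$, and hence in $R$, which is
again Subcase~2.1. This proves the claim.

Consequently some closure $\clos D\theta$ produces a rule $w\to r\theta$,
and by its choice $\rho(\clos D\theta)\le\rho(\clos C\theta)$. By~(O2), $s$
is not a variable. So the top overlap of $D$ into $C$ has a critical
instance, with conclusion $(r\beq t\vee C_0\vee D')\theta$. This is false,
since $w\beq r\theta$ is true and $w\beq t\theta$ is false.

\smallskip
All cases contradict (O3), so $R$ is a model of $\GClos(N)$.
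\qed
\end{proof}

\begin{corollary}[{\cite[Theorem~1]{DK21}}]
A set of clauses which is saturated up to closure redundancy and does not
contain $\bot$ is satisfiable.
\end{corollary}

\begin{proof}
In~\cite{DK21}, term closures $\clos s\theta$ are well-ordered by a
refinement of the ordering on the terms $s\theta$, in which
$\clos w{\mathit{id}}$ is the greatest closure representing $w$. The literal
closure $\clos{(s\beq t)}\theta$ is measured by
$\{\clos s\theta,\clos t\theta\}$. For a negative literal,
$\clos{s\theta}{\mathit{id}}$ and $\clos{t\theta}{\mathit{id}}$ are added.
A clause closure $\clos C\theta$ is measured by $\{\clos L\theta\}$ if
$C=\{L\}$, and by $\{\clos{L\theta}{\mathit{id}}\mid L\in C\}$ otherwise.
Let $\rho$ be this nested multiset. It is monotone, since decreasing
$\theta$ either leaves a term closure unchanged or decreases the term it
represents.

Saturation in~\cite{DK21} means that each instance of an inference from
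non-redundant clauses has a conclusion which follows from closures below
its greatest premise. A clause with a non-redundant closure is
non-redundant. It therefore suffices to show that
$\rho(\clos D\theta)\le\rho(\clos C\theta)$ in every binary critical
instance. For top overlaps this is~(C3). If $l\theta\prec s\theta$, all
terms of $D\theta$ are smaller than $s\theta$. In the remaining case $L$ is
negative and $l\theta=s\theta$. The measure of $L$ then contains two
closures representing $s\theta$, one of which is the greatest such closure.
The measure of a literal of $D$ contains at most one, and its other
elements represent smaller terms.
\qed
\end{proof}

\begin{example}
Theorem~\ref{th:main} fails without monotonicity. Let $a\succ b$ and
$N=\{a\beq b,\ f(b)\beq b,\ f(x)\bne b\}$. Give rank~1 to
$K=\clos{(f(x)\bne b)}{\{x\mapsto b\}}$ and rank~0 to all other closures.
The closures of $N$ of rank~0 include $f(a)\bne b$ and are unsatisfiable, so
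$K$ is $\rho$-redundant. Every instance of an inference from $N$ has premise
$K$ or a tautology as conclusion. Thus $N$ is $\rho$-saturated and
unsatisfiable.
\end{example}

\subsubsection{Derivations.}

We now allow deletions that rely on closures of equal rank. Fix a second
rank $\tau$, which need not be monotone. Write $K'\ll K$ if
$(\rho(K'),\tau(K'))<(\rho(K),\tau(K))$. A \emph{state} is a pair $(N,U)$ of
clause sets with $U\subseteq N$. We call $U$ the \emph{index}; in our
applications it holds the demodulators.

\begin{definition}
A clause is \emph{weakly redundant} in $(N,U)$ if each of its closures $K$
follows from closures $K'\in\GClos(N)$ with $K'\ll K$ together with closures
$K'\in\GClos(U)$ with $\rho(K')\le\rho(K)$.
\end{definition}

A \emph{derivation} is a sequence of states $(N_i,U_i)_{i\ge0}$ such that
$N_i\models N_{i+1}$ and every clause of $N_i\setminus N_{i+1}$ is weakly
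redundant in $(N_{i+1},U_{i+1})$. A finite run is extended by repeating its
last state. We need three further notions.
\begin{itemize}
\item A clause is \emph{persistent} if, for all sufficiently large $i$, it
  is in $U_i$, or it is in $N_i$ and not weakly redundant in $(N_i,U_i)$.
  The set of persistent clauses is $N_\infty$.
\item The derivation is \emph{fair} if every critical instance of an
  inference from persistent clauses is $\rho$-redundant in some $N_i$.
\item The index \emph{settles} if for each value $\alpha$ of $\rho$ there is
  an $i_\alpha$ such that the clauses of $U_i$ which have a closure of rank
  $\alpha$ are the same for all $i\ge i_\alpha$. These clauses are then
  persistent. A constant index, in particular an empty one, settles.
\end{itemize}

\begin{theorem}\label{th:dyn}
Let $\rho$ be monotone. If a derivation is fair, its index settles, and
$N_0$ is unsatisfiable, then $\bot\in N_i$ for some $i$.
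\end{theorem}

\begin{proof}
We first show, by induction on $\alpha$, that every closure $K$ of any $N_i$
with $\rho(K)=\alpha$ follows from the closures of $N_\infty$ of rank at most
$\alpha$. Suppose that $J$ is a model of the latter in which $K$ is false.
By the induction hypothesis, $J$ satisfies all closures of rank below
$\alpha$ of every $N_j$. Let $F_j$ be the set of closures of $N_j$ which have
rank $\alpha$ and are false in $J$. The definition of weak redundancy gives:
\begin{itemize}
\item[$(*)$] If $K'$ has rank $\alpha$ and is false in $J$, and its clause
  is weakly redundant in $(N_j,U_j)$, then $F_j$ contains a closure which
  has a smaller value of $\tau$ than $K'$ or belongs to $\GClos(U_j)$.
\end{itemize}
A member of $F_j$ is either in $F_{j+1}$ or its clause is deleted in that
step. So by~$(*)$, $F_j\ne\emptyset$ for all $j\ge i$. Choose
$j\ge\max(i,i_\alpha)$ and $K'\in F_j$ so that $\tau(K')$ is least over all
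such choices. The clause of $K'$ is not persistent, since $K'$ is false in
$J$. It is therefore weakly redundant in some state $j'\ge j$, whether or
not it is ever deleted. Apply~$(*)$ to that state. The first alternative
contradicts the choice of $K'$. The second gives a false closure of rank
$\alpha$ of a persistent clause, which contradicts the choice of $J$. This
completes the induction.

It follows that $N_\infty$ is unsatisfiable. It also follows that a critical
instance which is $\rho$-redundant in some $N_i$ is $\rho$-redundant in
$N_\infty$. By fairness $N_\infty$ is $\rho$-saturated, and
Theorem~\ref{th:main} gives $\bot\in N_\infty$.
\qed
\end{proof}

\noindent\emph{Remark:} Call $\rho$ \emph{reductive} if in every critical
instance the conclusion has lower rank than the main premise. For a
reductive rank, a derivation is fair as soon as the conclusion of each
inference from persistent clauses occurs in some $N_i$.

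\section{Redundancies}\label{sec:red}

Different ranks justify different deletions, and a prover has to commit to
one rank. We use three, indexed by $k\in\{0,1,\infty\}$. For a closure
$K=\clos C\theta$ let
\[
 \rho_k(K)=\bigl(\nu_k(C),\,m(K),\,\beta(K)\bigr),
 \qquad
 \tau(K)=\bigl(\eta(K),\,C\theta,\,\gamma(C)\bigr),
\]
where the components are as follows.
\begin{itemize}
\item $\nu_k(C)=\max(n-k,0)$ if $C$ has $n$ negative literals. In particular
  $\nu_\infty=0$.
\item $m(K)$ is the greatest term in $C\theta$, or the least ground term if
  $C=\bot$.
\item If $C$ is a unit equation, then $\beta(K)=\bot$, and $\eta(K)$ is the
  greatest value of $\gamma(u)$ over the sides $u$ of $C$ with
  $u\theta=m(K)$.
\item Otherwise $\beta(K)=C\theta$ and $\eta(K)=0$.
\end{itemize}
Treating unit clauses separately and preferring more general terms are
ideas of Duarte and Korovin~\cite{DK21,DK22}. The difference here is that
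$\rho_k$ gives the same value to all unit equations with the same greatest
term, and that for finite $k$ it looks at negative literals before it looks
at terms.

We say that $k$ is \emph{suitable} in three situations: if $k=\infty$; if
$k=1$ and selection is eager; and if $k=0$, selection is eager and the
merging variant is used.

\begin{lemma}\label{lem:rank}
The rank $\rho_k$ is monotone. If $k$ is suitable, it is also reductive.
\end{lemma}

\begin{proof}
Monotonicity holds in each component. Consider a critical instance with
main premise $K=\clos C\theta$ and conclusion $\clos E\theta$.

First, $\nu_k(E)\le\nu_k(C)$. This is trivial for $k=\infty$. Under eager
selection a side premise has no negative literal, by~(C2). So only equality
factoring can increase the number of negative literals. By~(C1) it raises
that number from 0 to~1, which leaves $\nu_1$ unchanged.

Next, in a top overlap both premises have $\nu_k=0$, by (C1) and~(C2), and
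both have greatest term $s\theta$. So (C3) becomes
\begin{equation}\label{eq:beta}
 \beta(\clos D\theta)\preceq\beta(K).
\end{equation}

Suppose that $C$ is a unit equation, so that the inference is a
superposition. If it is not a top overlap then $l\theta\prec s\theta$. If it
is, then $D'$ is empty by~\eqref{eq:beta}. In both cases all terms of
$E\theta$ are smaller than $s\theta$, so $m$ decreases.

Suppose that $C$ is not a unit equation. It suffices to show
$E\theta\prec C\theta$, for then $m$ does not increase and $\beta$ decreases.
Equality resolution and factoring remove a literal. Equality factoring
replaces $s\theta\beq t'\theta$ by $t\theta\bne t'\theta$, where
$s\theta\succ t\theta\succeq t'\theta$. The binary rules replace $L\theta$ by
a smaller literal and by the literals of $D'\theta$, which are smaller than
$(l\beq r)\theta$. So it remains to show $(l\beq r)\theta\preceq L\theta$
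when $D'$ is not empty. Outside top overlaps this holds because
$l\theta\prec s\theta$, or $l\theta=s\theta$ and $L$ is negative. In a top
overlap, \eqref{eq:beta} reads $D\theta\preceq C\theta$, and the two literals
are maximal in these clauses.
\qed
\end{proof}

For the rest of the paper, weak redundancy refers to $\rho_k$ and $\tau$, and
the index consists of unit equations. We call a simplification
\emph{admissible} if the clause it removes is weakly redundant in the
resulting state. Tautology deletion is clearly admissible.

\subsection*{Subsumption and joinability}

\begin{lemma}\label{lem:subs}
For every $k$ it is admissible to delete
\begin{enumerate}[(i)]
\item a clause $C=D\sigma\vee C'$, if $D$ is another clause of $N$;
\item a clause $C=s\beq t\vee C'$ outside $U$, if for each grounding
  $\theta$ the terms $s\theta$ and $t\theta$ are joinable by decreasing
  rewrite steps with ground instances of equations in $U$.
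\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\clos C\theta$. In~(i), $K$ follows from $K'=\clos D{\sigma\theta}$,
and no component of $\rho_k$ is greater for $K'$ than for $K$. Suppose that
the ranks are equal. If $D$ is a unit equation then so is $C$, and each side
of $D$ generalises the corresponding side of $C$. Hence
$\eta(K')\le\eta(K)$ in all cases. Moreover $D\sigma\theta\prec C\theta$ if
$C'$ is not empty, and otherwise $D\sigma\theta=C\theta$ and
$\gamma(D)<\gamma(C)$. So $K'\ll K$.

In~(ii), each instance used has rank $(0,w,\bot)$ for some $w\preceq m(K)$,
and this is at most $\rho_k(K)$.
\qed
\end{proof}

Part~(ii) includes AC joinability. Under KBO and LPO, ordered rewriting with
associativity, commutativity and $f(x,f(y,z))\beq f(y,f(x,z))$ joins all
AC-equal ground terms~\cite{MN90,AHL03}, so it is enough to keep these
equations in $U$. Any sound removal of a literal, such as a joinable
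negative one, falls under~(i).

\subsection*{Demodulation}

We consider demodulation in its unrestricted form. The cancelled premise is
replaced by the conclusion, and the two premises are different clauses.
\[
 \text{Demodulation}\qquad
 \frac{l\beq r\qquad\cancel{C[l\sigma]}}{C[r\sigma]}
 \qquad\text{where } l\sigma\succ r\sigma
 \text{ and } \vars(r)\subseteq\vars(l).
\]
Encompassment demodulation~\cite{DK21} requires in addition that $l\sigma$
is a proper instance of $l$ or that $\{l\sigma\beq r\sigma\}\prec C$.

\begin{lemma}\label{lem:demod}
For every $k$, demodulation is admissible if $l\beq r$ is in $U$. It is also
admissible, whatever $U$ is, if $C$ is not a unit equation or if the step is
an encompassment demodulation.
\end{lemma}

\begin{proof}
The closure $K=\clos{C[l\sigma]}\theta$ follows from
$K_1=\clos{C[r\sigma]}\theta$ and $K_2=\clos{(l\beq r)}{\sigma\theta}$.

No component of $\rho_k$ is greater for $K_1$ than for $K$. If the ranks are
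equal and $C$ is a unit equation, then only the unchanged side represents
$m(K)$ in $K_1$, so $\eta(K_1)\le\eta(K)$. For other clauses $\eta=0$. As the
ground instance decreases, $K_1\ll K$.

Next, $\rho_k(K_2)=(0,l\sigma\theta,\bot)\le\rho_k(K)$, which proves the
first claim. Equality holds only if $C$ is a unit equation, $l\sigma$ is one
of its sides, and $l\sigma\theta=m(K)$. In that case
$\eta(K_2)=\gamma(l)\le\gamma(l\sigma)\le\eta(K)$, and each of the two
encompassment conditions gives $\tau(K_2)<\tau(K)$.
\qed
\end{proof}

To apply Theorem~\ref{th:dyn} we must know that the index settles. We show
that this follows from the way provers already maintain it. Call the index
of a derivation \emph{interreduced} if $U_0=\emptyset$ and each change to it
has the following form:
\begin{itemize}
\item one unit equation $G$ is inserted, which no equation of the current
  index demodulates or subsumes, and
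\item some equations (possibly none) which $G$ demodulates or subsumes are
  removed.
\end{itemize}
This is forward simplification followed by backward simplification. It
describes the active unit equations of a DISCOUNT loop, and the retained
unit equations of an Otter loop, when these are backward simplified by
demodulation and subsumption (see~\cite{WTRB22} for these loops).

\begin{theorem}\label{th:demod}
Let $\succ$ have type~$\omega$ and let $k$ be suitable. Consider a
derivation with an interreduced index, in which the conclusion of each
inference from persistent clauses occurs in some $N_i$. If $N_0$ is
unsatisfiable, then $\bot$ is derived. In particular, for every selection
function, unrestricted demodulation by the index is complete together with
tautology deletion and the deletions of Lemma~\ref{lem:subs}.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:dyn} and Lemmas~\ref{lem:rank}--\ref{lem:demod}, we only
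have to show that the index settles. Let $\iota$ map every variable to the
least ground term, and for a term $u$ put $\mu(u)=(u\iota,\gamma(u))$. Then
$\mu(u)\le\mu(u\sigma)$, with equality only if $u\sigma$ is a variant of $u$.
Also $\mu(u)<\mu(v)$ if $u\prec v$ or $u$ is a proper subterm of $v$. For a
unit equation $E=s\beq t$ let
\[
 \lambda(E)=\bigl(\max(\mu(s),\mu(t)),\ o(E),\ \gamma(E)\bigr),
\]
where $o(E)=0$ if $s\succ t$ or $t\succ s$, and $o(E)=1$ otherwise.

We claim that $\lambda(G)<\lambda(E)$ whenever the insertion of $G=l\beq r$
removes $E=s\beq t$. Since $E$ does not demodulate $G$, and $s\succ t$
implies $\vars(t)\subseteq\vars(s)$, we know that
\begin{equation}\label{eq:fwd}
 \text{if $s\succ t$, then $l$ is not a variant of $s$.}
\end{equation}

\proofcase{Case 1.} \emph{$G$ subsumes $E$}, say $s=l\sigma$ and
$t=r\sigma$. If $o(E)=0$ we may assume $s\succ t$. Then
$\mu(r)\le\mu(t)<\mu(s)$, and $\mu(l)<\mu(s)$ by~\eqref{eq:fwd}, so the first
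component decreases. If $o(E)=1$, the first two components do not increase.
The third decreases, because $E$ does not subsume $G$.

\proofcase{Case 2.} \emph{$G$ demodulates $E$}, say $l\sigma$ is a subterm
of $s$ and $l\sigma\succ r\sigma$. Then
$\mu(r)\le\mu(r\sigma)<\mu(l\sigma)$ and $\mu(l)\le\mu(l\sigma)\le\mu(s)$. So
the first component decreases unless $\mu(l)=\mu(s)\ge\mu(t)$, in which case
it is unchanged. In that case $s=l\sigma$ is a variant of $l$. As
$\vars(r)\subseteq\vars(l)$, we get $l\succ r$ and $o(G)=0$. Now
$\mu(s)\ge\mu(t)$ excludes $t\succ s$, and \eqref{eq:fwd} excludes
$s\succ t$. So $o(E)=1$, and the second component decreases.

\smallskip
This proves the claim. If $\lambda(G)<\lambda(E)$, both sides of $G$
generalise ground terms no greater than the larger of $s\iota$ and $t\iota$.
As $\succ$ has type~$\omega$, there are only finitely many such $G$ for each
$E$.

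We show by induction on $\lambda$ that each equation $E$ is inserted and
removed only finitely often. Every removal of $E$ coincides with the
insertion of one of finitely many equations with a smaller value of
$\lambda$. By the induction hypothesis, this happens finitely often. An
equation subsumes itself, so between two insertions of $E$ there is a
removal of $E$.

Finally, a unit equation with a closure of rank $(0,w,\bot)$ generalises one
of the finitely many ground equations with greatest term $w$. So only
finitely many unit equations have a closure of a given rank. Each of them
enters and leaves the index finitely often, and hence the index settles.
\qed
\end{proof}

For a prover using KBO with positive weights, this removes the last ordering
test from demodulation other than $l\sigma\succ r\sigma$. No bookkeeping
replaces it, since $\rho_k$, $\tau$ and $\lambda$ occur only in the proof.

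\subsection*{Destructive equality resolution}

We turn to the rule
\[
 \text{DER}\qquad
 \frac{\cancel{x\bne t\vee C}}{C\{x\mapsto t\}}
 \qquad\text{where } x\notin\vars(t).
\]
An instance of the conclusion may contain much larger terms than the
corresponding instance of the premise. We therefore use a rank which
disagrees with the term ordering. Reducing the number of negative literals
is the familiar idea behind unit strategies for Horn clauses (see
e.g.~\cite{Der91}). Theorem~\ref{th:main} turns it into a redundancy
criterion for arbitrary clauses.

\begin{theorem}\label{th:der}
Let selection be eager and let $\succ$ be arbitrary. Superposition remains
refutationally complete when tautology deletion, subsumption, encompassment
demodulation and DER are used together, in each of these settings:
\begin{enumerate}[(i)]
\item the merging variant, with no restriction on DER;
\item either variant on Horn clauses, with no restriction on DER;
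\item the variant with equality factoring, with DER applied only when $C$
  contains a negative literal.
\end{enumerate}
If $\succ$ has type~$\omega$, unrestricted demodulation by an interreduced
index may be used as well.
\end{theorem}

\begin{proof}
Take $k=0$ in~(i) and $k=1$ in~(iii). These values are suitable. The closure
$\clos{(x\bne t\vee C)}\theta$ follows from $\clos{C\{x\mapsto t\}}\theta$,
because $C\theta$ and $C\{x\mapsto t\}\theta$ are equivalent in any
interpretation where $x\theta\beq t\theta$ holds. In both settings DER
decreases $\nu_k$, so it is admissible. The other simplifications are
admissible by Lemmas \ref{lem:subs} and~\ref{lem:demod}. Now apply
Lemma~\ref{lem:rank} and Theorem~\ref{th:dyn} with an empty index, or
Theorem~\ref{th:demod} for the last claim. For~(ii), all the rules involved
preserve Horn clauses, and on Horn clauses the two variants have the same
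inferences.
\qed
\end{proof}

In setting~(i) the same argument gives more: a clause may be deleted
whenever it follows from clauses with fewer negative literals, however large
their terms are.

\section{Counterexamples}\label{sec:counter}

We show that Theorem~\ref{th:demod} needs its hypothesis on the ordering,
and Theorem~\ref{th:der} its hypothesis on selection. Both examples consist
of Horn clauses, so they apply to both variants of the calculus.

\begin{theorem}\label{th:lpo}
For some LPO, superposition with unrestricted demodulation by an
interreduced index is incomplete. This happens even in a DISCOUNT loop which
processes clauses first in, first out.
\end{theorem}

\begin{proof}
Take the precedence $f>p>q>g>h>e>c>d>a$. Put $t_i=e^i(a)$ and
\begin{align*}
 A&\colon\ f(x,a)\beq c, & A_i&\colon\ f(x,a)\beq g(t_i), &
 P_i&\colon\ p(t_i,a)\beq a,\\
 B&\colon\ f(a,x)\beq d, & B_i&\colon\ f(a,x)\beq h(t_i), &
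 Q_i&\colon\ q(t_i,a)\beq a.
\end{align*}
All these equations are oriented from left to right. The input consists of
$c\bne d$ and the clauses
\begin{align*}
 &\sel{p(y,z)\bne a}\vee p(e(y),z)\beq a, &
 &\sel{p(y,z)\bne a}\vee f(x,z)\beq g(y),\\
 &\sel{q(y,z)\bne a}\vee q(e(y),z)\beq a, &
 &\sel{q(y,z)\bne a}\vee f(z,x)\beq h(y),
\end{align*}
with only the underlined literals selected, followed by
$P_1,A_0,A,Q_1,B_0,B$. It is unsatisfiable, since $A$ and $B$ give
$c\beq f(a,a)\beq d$.

The loop takes the first clause of a queue, simplifies it by the active
clauses, and activates it. Active clauses which it demodulates return to the
end of the queue in simplified form. Conclusions of inferences between the
new clause and the active clauses are appended too, after tautologies and
literals $a\bne a$ are removed. The index is the set of active unit
equations.

The first five clauses are activated without any inference. We show that
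for every $i$ the loop then reaches the queue
\[
 P_{i+1},\ A_i,\ A,\ Q_{i+1},\ B_i,\ B
\]
with an index consisting of $P_j$ and $Q_j$ for $1\le j\le i$, and of
$g(t_j)\beq c$ and $h(t_j)\beq d$ for $j<i$. This holds for $i=0$, and the
loop continues as follows.
\begin{enumerate}
\item $P_{i+1}$ is activated, and $P_{i+2}$ and $A_{i+1}$ are appended.
\item $A_i$ is irreducible and is activated. Its only inference is with
  itself, and gives a tautology.
\item $A$ is demodulated by $A_i$ to $g(t_i)\beq c$, which is activated.
  This equation demodulates $A_i$ to $A$, which is appended. Again the only
  new conclusion is a tautology.
\end{enumerate}
The clauses $Q_{i+1}$, $B_i$ and $B$ are processed in the same way, which
gives the situation for $i+1$.

Every queued clause is processed, the index is interreduced, and all
inferences between active clauses are performed. But two unit equations for
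$f$ are never active together, and $\bot$ is never derived.
\qed
\end{proof}

Here the index fails to settle at the rank $(0,f(a,a),\bot)$, because the
infinitely many terms $g(t_i)$ and $h(t_i)$ are all smaller than $f(a,a)$.

\begin{theorem}\label{th:derneg}
Superposition with tautology deletion, subsumption, demodulation and DER is
incomplete when just the maximal literals are selected. This holds for three
Horn clauses and a KBO with all weights~1, with demodulation only as the
standard criterion permits, and for every strategy that simplifies new
clauses exhaustively by these rules.
\end{theorem}

\begin{proof}
Take any precedence with $p>h$, and the clauses
\begin{align*}
 C_1&\colon\ \sel{p(f(x,y),y)}\bne p(c,y)\ \vee\ h(x,f(y,y))\bne f(y,y),\\
 C_2&\colon\ p(v,y)\bne p(c,y)\ \vee\ h(y,v)\bne v\ \vee\
      \sel{f(g(v),y)}\beq c,\\
 C_3&\colon\ \sel{h(g(v),z)}\beq v,
\end{align*}
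where $v,x,y,z$ are variables. In each clause the underlined term is greater
than all other sides of literals.

The set is unsatisfiable. Write $u$ for $g(c)$. Then $C_3$ gives
$h(u,c)\beq c$. So $C_2$ with $v=c$ and $y=u$ gives $f(u,u)\beq c$. Both
literals of $C_1$ are then false for $x=y=u$.

None of the clauses can be simplified. In particular, DER does not apply to
$h(y,v)\bne v$, since $v$ occurs on both sides. The sides of the maximal
literal of $C_1$ do not unify, and the overlaps of $C_2$ and $C_3$ with
themselves give tautologies. The only other inference is the superposition
of $C_2$ into $C_1$ at $f(x,y)$, with conclusion
\[
 p(v,y)\bne p(c,y)\vee h(y,v)\bne v\vee p(c,y)\bne p(c,y)\vee
 h(g(v),f(y,y))\bne f(y,y).
\]
The only simplification that applies is demodulation by $C_3$, which turns
the last literal into $v\bne f(y,y)$. The standard criterion permits this
step, as the literal is negative. Next only DER applies, on that literal,
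and it gives
\[
 p(f(y,y),y)\bne p(c,y)\ \vee\ h(y,f(y,y))\bne f(y,y)\ \vee\
 p(c,y)\bne p(c,y).
\]
This clause properly contains $C_1\{x\mapsto y\}$, so it is deleted by
subsumption. All inferences have now been performed, and the prover stops
with $\{C_1,C_2,C_3\}$.
\qed
\end{proof}

Removing the trivial literal $p(c,y)\bne p(c,y)$ on the way does not change
the outcome. Nor does the parallel superposition rule of~\cite{Wal24}, since
$f(x,y)$ occurs only once in $C_1$.

\section{Conclusion and future work}\label{sec:concl}

We have shown that completeness of superposition up to closure redundancy
does not depend on a particular closure ordering. Any monotone rank will do,
and closures of equal rank may be used if they come from an index that
settles. This gives unrestricted demodulation for orderings of
type~$\omega$, and DER together with subsumption and demodulation under
eager selection. Both statements become false if their hypothesis is
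dropped.

Some questions remain. We do not know whether, under eager selection, DER
may remove the last negative literal of a clause in non-Horn problems when
equality factoring is used. Our ranks do not depend on the candidate model,
whereas the orderings of~\cite{Wal24} do, and a common generalisation might
justify further simplifications. We have also not measured the effect of
these results in a prover.

\begin{thebibliography}{99}

\bibitem{AHL03}
Avenhaus, J., Hillenbrand, T., L\"ochner, B.: On using ground joinable
equations in equational theorem proving. J. Symb. Comput. \textbf{36},
217--233 (2003)

\bibitem{BN98}
Baader, F., Nipkow, T.: Term Rewriting and All That. Cambridge University
Press (1998)

\bibitem{BG94}
Bachmair, L., Ganzinger, H.: Rewrite-based equational theorem proving with
selection and simplification. J. Log. Comput. \textbf{4}(3), 217--247 (1994)

\bibitem{BG01}
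Bachmair, L., Ganzinger, H.: Resolution theorem proving. In: Handbook of
Automated Reasoning, vol.~I, pp. 19--99. Elsevier and MIT Press (2001)

\bibitem{Der91}
Dershowitz, N.: Ordering-based strategies for Horn clauses. In: IJCAI (1991)

\bibitem{DK21}
Duarte, A., Korovin, K.: AC simplifications and closure redundancies in the
superposition calculus. In: TABLEAUX (2021). arXiv:2107.08409

\bibitem{DK22}
Duarte, A., Korovin, K.: Ground joinability and connectedness in the
superposition calculus. In: IJCAR (2022)

\bibitem{HKV25}
Hajdu, M., Kov\'acs, L., Voronkov, A.: Partial redundancy in saturation.
In: CADE (2025). arXiv:2505.22213

\bibitem{HMSW19}
Hirokawa, N., Middeldorp, A., Sternagel, C., Winkler, S.: Abstract
completion, formalized. Log. Methods Comput. Sci. \textbf{15}(3),
19:1--19:42 (2019)

\bibitem{MN90}
Martin, U., Nipkow, T.: Ordered rewriting and confluence. In: CADE (1990)

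\bibitem{ST13}
Sternagel, C., Thiemann, R.: Formalizing Knuth-Bendix orders and
Knuth-Bendix completion. In: RTA (2013)

\bibitem{Wal24}
Waldmann, U.: On the (in-)completeness of destructive equality resolution in
the superposition calculus. In: IJCAR (2024). Technical report,
arXiv:2405.03367

\bibitem{WTRB22}
Waldmann, U., Tourret, S., Robillard, S., Blanchette, J.: A comprehensive
framework for saturation theorem proving. J. Autom. Reason. \textbf{66},
499--539 (2022)

\end{thebibliography}

\end{document}
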